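\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{\otimes}
\newcommand{\Lgr}{L^{\mathrm{gr}}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\one}{\mathbf{1}}
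\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Irreducible modules over non-graded simple Lie algebras]
{Restricted Irreducible Modules over Non-graded Simple Lie Algebras of Cartan Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $p>3$, a finite-dimensional simple Lie algebra is classical, Melikian, graded of Cartan type, or a filtered deformation of a special or Hamiltonian algebra. In the last class, the restricted irreducible modules of the minimal $p$-envelope have been determined for two algebras, of dimensions $p^2-1$ and $p^2$. We determine them for all special and Hamiltonian algebras, graded or not. Each of them is a tensor module or belongs to an explicit list of subquotients of twisted de Rham complexes, whose dimensions we compute. For a Hamiltonian algebra in $2r$ variables the dimensions are given by binomial coefficients if $p>r$, and in general by a finite recursion for tilting modules of $SL_2$. For $p\le r$ the answer is new even for the restricted Hamiltonian algebra.
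\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $p>3$. Modules are finite dimensional unless stated otherwise.

By the classification of Block, Wilson, Strade and Premet (see \cite{PS,St}), a finite-dimensional simple Lie algebra $L$ is classical, Melikian, or of Cartan type $W$, $S$, $H$ or $K$. The algebras of types $W$ and $K$ are graded. An algebra of type $S$ or $H$ consists of vector fields preserving a volume form or a symplectic form over an algebra of divided powers. There is no Darboux theorem in this setting, and the forms that are not equivalent to constant ones give the \emph{non-graded} simple Lie algebras. In type $H$ these depend on continuous parameters \cite{Sk}.

The minimal $p$-envelope $L_p$ of $L$ is a simple restricted Lie algebra. We call an $L$-module \emph{restricted} if it comes from a restricted $L_p$-module, that is, from a representation of the corresponding simple group scheme of height one. The first problem in the representation theory of $L$ is to list the restricted irreducible modules and find their dimensions. For algebras of Cartan type, the restricted irreducible modules of the classical Lie algebras are regarded as given.

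For the graded algebras this problem was treated by Shen \cite{Sh1,Sh3}, Holmes \cite{Ho1,Ho2}, Yao and Shu \cite{YS}, and others; see the survey \cite{BF}. The Hamiltonian and contact cases were left incomplete in small characteristic, as noted in the introduction of \cite{HZ}. Among the non-graded algebras, to our knowledge, only two have been treated. Feldvoss, Siciliano and Weigel \cite{FSW} dealt with $H(2;\underline1;\Phi(\tau))^{(1)}$, of dimension $p^2-1$, and Guerra \cite{Gu} with $H(2;\underline1;\Phi(1))$, of dimension $p^2$.

In this paper we solve the problem for every algebra of type $S$ or $H$, and so for every non-graded simple Lie algebra. The result is Theorem \ref{tclass}. As in the graded case, each irreducible module embeds in a module of tensor fields, and that module is irreducible unless its highest weight is zero or fundamental. The remaining tensor modules, called \emph{exceptional}, present three difficulties.
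\begin{itemize}
\item A filtered deformation changes their composition factors, so these cannot be read off from the associated graded algebra.
\item For forms with an exponential factor, the $p$-envelope contains an additional toral element, and there are about $p$ times as many irreducible modules.
\item In $2r$ variables with $p\le r$, the Lefschetz decomposition of differential forms fails.
\end{itemize}

In type $H$ we handle all three together. The twisted de Rham complex is a module over the group $SL_2$ and over the exterior algebra $\Lambda$ generated by $d$ and the symplectic codifferential. We show in Section \ref{sH} that the non-trivial exceptional irreducible modules are the multiplicity spaces of the summands $\Lambda\tp T$, where $T$ is an indecomposable tilting module. In Section \ref{sdim} we show that the sum of the other summands is determined by de Rham cohomology, and we compute it. This gives the dimensions (Theorem \ref{tdim}), which turn out not to depend on the continuous parameters of the form.

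Several ingredients come from characteristic $0$. The codifferential is that of Koszul and Brylinski \cite{Br}, and its relation to $\mathfrak{sl}_2$ is used in \cite{Ya}. The exceptional Hamiltonian modules go back to Rudakov \cite{Ru}. Bakalov, D'Andrea and Kac \cite{BDK} realized them, for conformally symplectic forms, as images of compositions of two differentials; we use the modular version of this realization. The difference operator in Section \ref{sirr} is of the kind used by Billig and Futorny \cite{BiF}.

\section{Preliminaries}

\subsection{Divided powers and twisted forms}

Fix positive integers $n_1,\dots,n_m$ and put $\tau_i=p^{n_i}-1$. The divided power algebra $\OO$ has a basis $x^{(a)}$, $0\le a_i\le\tau_i$, with $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$. It is local, of dimension
\[
N=p^{n_1+\dots+n_m}.
\]
Let $W=\bigoplus_i\OO\partial_i$ and $\Om=\OO\tp\ext(dx_1,\dots,dx_m)$. We filter free $\OO$-modules by the order of vanishing at the origin, where $x^{(a)}$ has order $\sum a_i$. Denote by $W_j$ the space of vector fields of order at least $j+1$.

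For a $1$-form $\la=\sum\la_i\,dx_i$ with constant coefficients, let $\Om_\la$ be $\Om$ with the differential $d+\la\wedge$, again written $d$. Thus $\Om_\la$ consists of forms multiplied by $\exp(\sum\la_ix_i)$. A vector field $X$ acts on it by $d\iota_X+\iota_Xd$, and the product maps $\Om_\la\tp\Om_\mu$ to $\Om_{\la+\mu}$. If $\la_i\ne0$, then $\partial_i$ acts invertibly. Hence $\Om_\la$ is acyclic for $\la\ne0$. By the K\"unneth formula, the cohomology of $\Om_0$ is represented by the subalgebra $\ext\cH$, where $\cH$ is the span of the $m$ forms $x_i^{(\tau_i)}dx_i$.

\subsection{Simple Lie algebras of types $S$ and $H$}

Fix a constant $1$-form $\theta$ and a form $\om$ of one of the following kinds.
\begin{itemize}
\item[$(S)$] $m\ge3$, and $\om$ generates the $\OO$-module $\Om^m_\theta$.
\item[$(H)$] $m=2r\ge2$, and $\om\in\Om^2_\theta$ is closed and non-degenerate.
\end{itemize}
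Let $L$ be the last term of the derived series of the annihilator of $\om$ in $W$. It is an ideal of
\[
\tL=\{X\in W\mid \iota_X\om\text{ is exact in }\Om_\theta\}.
\]
Let $\Lgr$ be the graded algebra obtained in the same way from the constant form $\om(0)$, with $\theta$ replaced by $0$. We use the following results of Kac, Wilson and Skryabin; see \cite{Sk}, \cite[Chapter 6]{St} and \cite{PS}.

\begin{theorem}\label{tknown}
The Lie algebra $L$ is simple, and every simple Lie algebra of Cartan type $S$ or $H$ arises in this way. The subalgebra $\gr L\subset W$ contains $\Lgr$. In type $H$, one has $\dim\tL/L\le1$.
\end{theorem}

For a constant skew-symmetric matrix $(w^{ij})$ and $f\in\OO$, consider the vector field
\begin{equation}\label{ham}
\sum_{i,j}w^{ij}(\partial_if)\,\partial_j .
\end{equation}
In type $S$, all such fields lie in $\Lgr$. In type $H$, they lie in $\Lgr$ if $(w^{ij})$ is inverse to $\om(0)$ and $f=x^{(a)}$ with $a\ne\tau$. Put $L_j=L\cap W_j$. Then $\g=L_0/L_1$ is $\mathfrak{sl}_m$ in type $S$ and $\mathfrak{sp}_{2r}$ in type $H$. We denote its fundamental weights by $\pi_k$ and the corresponding irreducible modules by $R(\pi_k)$, with $\pi_0=0$.

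Let $L_p$ be the restricted subalgebra of $\Der\OO$ generated by $L$. Choose an $\OO$-basis of $W$ inside $L$. A derivation commuting with $L$ kills the coordinates of all elements of $L$ in this basis. These coordinates generate $\OO$, by Theorem \ref{tknown} and \eqref{ham}. So $L_p$ has zero center and is the minimal $p$-envelope of $L$. For restricted modules, submodules and homomorphisms are the same over $L$ and over $L_p$.

\subsection{Tilting modules for $SL_2$}\label{stilt}

For an indecomposable object $P$ of a Krull--Schmidt category, let
\[
F_P(Q)=\Hom(P,Q)/\{\text{maps that are not split injective}\}.
\]
This is a linear functor of $Q$, and its dimension is the multiplicity $(Q:P)$ of $P$ as a direct summand. A map is \emph{radical} if none of its components between indecomposable summands is invertible. A complex is \emph{minimal} if its differentials are radical.

Let $G=SL_2$, with natural module $E$. Let $\Delta(b)$ be the Weyl module and $T(b)$ the indecomposable tilting module of highest weight $b$, and write $F_b=F_{T(b)}$. The following facts are standard; see \cite[II.3.19 and Chapter II.E]{Ja}.

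Tilting modules are self-dual, are closed under tensor products, and have no higher extensions with each other. Their bounded homotopy category is equivalent to the bounded derived category of $G$-modules. A module $Y$ with a Weyl filtration has a finite minimal coresolution $C^0(Y)\to C^1(Y)\to\cdots$ by tilting modules, unique up to isomorphism. With $[1]$ denoting the Frobenius twist,
\begin{equation}\label{donkin}
\Delta(p-1+pb)\simeq T(p-1)\tp\Delta(b)^{[1]},\qquad T(a+pb)\simeq T(a)\tp T(b)^{[1]}
\end{equation}
for $p-1\le a\le2p-2$. For such $a$, the socle of $T(a)$ over the Frobenius kernel $G_1$ is the irreducible module $\Delta(2p-2-a)$. The character ring of $G$ is $\ZZ[E]$, and the $T(b)$ form a basis of it.

\section{Tensor modules}

\subsection{Definition}

Choose an $\OO$-basis $\eta_1,\dots,\eta_m$ of $\Om^1$ in which $\om$ equals $\eta_1\wedge\dots\wedge\eta_m$ or $\sum_{i=1}^r\eta_i\wedge\eta_{r+i}$, according to the type. Let $V$ be its $\kk$-span. We identify $V$ with the cotangent space at the origin, so that $\g\subset\mathfrak{gl}(V)$. Put $\hg=\g$ if $\theta=0$. If $\theta\ne0$, put $\hg=\mathfrak{gl}(V)$ in type $S$ and $\hg=\g\oplus\kk\,\mathrm{id}$ in type $H$. Let
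\[
\Gamma=\mathbb{F}_p\theta ,
\]
a group of order $1$ or $p$. By Curtis's theorem, restricted irreducible $\hg$-modules remain irreducible over $\g$, and each restricted irreducible $\g$-module has exactly $|\Gamma|$ restricted extensions to $\hg$.

An element $X\in\tL$ acts on $\Om^1=\OO\tp V$ as $X+A_X$ with $A_X\in\OO\tp\hg$. The same holds for $X\in L_p$, because $L_p$ acts restrictedly on $\Om^1=\Hom_\OO(W,\OO)$ and $\Der\OO\ltimes(\OO\tp\hg)$ is closed under $p$-th powers. For a restricted $\hg$-module $U$, the \emph{tensor module}
\[
\T(U)=\OO\tp U,\qquad X\mapsto X+A_X,
\]
is therefore a restricted $L$-module, and also an $\tL$-module. For $L=\Lgr$ it is Shen's mixed product \cite{Sh1}. In general, $\gr\T(U)$ is the tensor module of $\Lgr$ attached to $U$. A vector field $\sum f_j\partial_j\in\Lgr$ acts on it by
\begin{equation}\label{gract}
\sum_jf_j\partial_j+\sum_{j,l}\partial_lf_j\tp e_{lj},
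\end{equation}
where $e_{lj}$ is the matrix unit sending $dx_j$ to $dx_l$. Since all $\partial_i$ lie in $\Lgr$, every non-zero submodule of $\T(U)$ has a non-zero image under the evaluation map $\T(U)\to U$ at the origin.

\begin{lemma}\label{lbasic}
Let $U$ be irreducible.

{\rm(i)} Every non-zero $L$-submodule of $\T(U)$ contains an $\OO$-basis of $\T(U)$.

{\rm(ii)} If $\dim U>1$, every non-zero quotient of $\T(U)$ has dimension greater than $\dim U$.
\end{lemma}

\begin{proof}
The image of a non-zero submodule in $U$ is a non-zero $\g$-submodule, so it is $U$. Nakayama's lemma gives (i).

The subspace $x^{(\tau)}\tp U$ is an $L_0$-module isomorphic to $U$. It generates $\gr\T(U)$ under the $\partial_i$, hence generates $\T(U)$. So it embeds in every non-zero quotient. If it fills the quotient, then $L_1$ acts trivially there. Since $L$ is simple, so does $L$, and $\dim U=1$.
\end{proof}

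\subsection{Tensor modules as coinduced modules}

Let $K=L_p\cap W_0$ and $K_1=L_p\cap W_1$. The map $X\mapsto A_X(0)$ identifies $K/K_1$ with a subalgebra of $\hg$ containing $\g$.

\begin{proposition}\label{pcoind}
We have $K/K_1=\hg$, and $\Hom_L(M,\T(U))=\Hom_K(M,U)$ for every restricted $L$-module $M$. Every restricted irreducible $L$-module embeds in $\T(U)$ for some irreducible $U$.
\end{proposition}

\begin{proof}
The restricted subalgebra generated by $W$ is spanned by $W_0$ and the $\partial_i^{p^j}$, $0\le j<n_i$. Hence $\dim L_p/K\le\sum n_i$, and the restricted coinduced module $\Hom_{u(K)}(u(L_p),U)$ has dimension at most $N\dim U$. Evaluation at the origin embeds $\T(U)$ in it, so the two are isomorphic.

Suppose that $\theta\ne0$ and $K/K_1=\g$. Then the tensor modules $\Om^0_\theta$ and $\Om^0_0$ are isomorphic, so $\Om^0_\theta$ has a non-zero invariant. Since $L$ spans $W$ over $\OO$, this invariant is closed, contrary to the acyclicity of $\Om_\theta$. This proves the first claim. The last one follows because the $p$-nilpotent ideal $K_1$ kills every restricted irreducible $K$-module.
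\end{proof}

\section{Irreducibility of tensor modules}\label{sirr}

A restricted irreducible $\hg$-module is called \emph{exceptional} if its highest weight for $\g$ is zero or fundamental.

\begin{lemma}\label{lsquare}
Let $U$ be a restricted irreducible $\hg$-module, and let $e\in\g$ be nilpotent of rank one on $V$. If $e^2U=0$, then $U$ is exceptional.
\end{lemma}

\begin{proof}
The $\g$-module $U$ lifts to $SL(V)$ or $Sp(V)$, with highest weight $\nu=\sum a_i\pi_i$, $0\le a_i<p$. By conjugation, all nilpotent elements of rank one square to zero on $U$. They include the long root vectors, where all roots of $\mathfrak{sl}_m$ count as long. For a positive long root $\alpha$ and a highest weight vector $v$,
\[
0=e_\alpha^2e_{-\alpha}^2v=2c(c-1)v,\qquad c=\langle\nu,\alpha^\vee\rangle .
\]
So $c\equiv0$ or $1$ modulo $p$.

A short root vector of $\mathfrak{sp}_{2r}$ is a sum of two commuting elements of rank one, so its cube kills $U$. Hence $a_i\le2$ for a short simple root. Its coroot is the difference of the coroots of two positive long roots, so also $a_i\equiv0$ or $\pm1$. As $p>3$, all $a_i$ are $0$ or $1$. If two of them were non-zero, some positive long root would have $c=2$.
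\end{proof}

\begin{theorem}\label{tirr}
If $U$ is irreducible and not exceptional, then $\T(U)$ is irreducible, and $\Hom_L(\T(U),\T(U'))=\Hom_{\hg}(U,U')$ for all $U'$.
\end{theorem}

\begin{proof}
Fix a matrix $(w^{ij})$ as in \eqref{ham} with non-zero first row. Let $\rho(f)$ be the operator \eqref{gract} attached to the field \eqref{ham}. The element $e=\sum_jw^{1j}e_{1j}\in\g$ is nilpotent of rank one. We claim that
\begin{equation}\label{diff}
\sum_{i=0}^4(-1)^i\binom4i\rho(x_1^{4-i}f)\,\rho(x_1^ig)=24\,fg\tp e^2 .
\end{equation}
The map $f\tp g\mapsto\rho(f)\rho(g)$ is bidifferential of total order at most $4$. The left-hand side is its value on $(x_1\tp1-1\tp x_1)^4(f\tp g)$. So only terms with four derivatives $\partial_1$ on $f$ and $g$ contribute. Since $w^{11}=0$, the only such term is $(\partial_1^2f)(\partial_1^2g)\tp e^2$, which gives \eqref{diff}.

Take $f=\partial_2x^{(\tau)}$ and $g=x_2$. Then $x_1f=0$ and $fg=-x^{(\tau)}$, so
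\[
\rho(f)\,\rho(x_1^4x_2)=-24\,x^{(\tau)}\tp e^2 .
\]
Both factors come from $\Lgr$, and $e^2U\ne0$ by Lemma \ref{lsquare}. A non-zero graded $\Lgr$-submodule of $\gr\T(U)$ contains $1\tp U$. It therefore meets $x^{(\tau)}\tp U$, and is the whole module. Hence $\T(U)$ is irreducible.

By the PBW theorem, $\gr\T(U)$ is generated from $1\tp U$ by the elements of positive degree in $\Lgr$. Thus $\T(U)/L_1\T(U)=U$, and Proposition \ref{pcoind} gives the second claim.
\end{proof}

\section{Exceptional modules in type $S$}\label{sS}

In this section $L$ is of type $S$. Since $\tr A_X=-\theta(X)$ for $X\in L$, the exceptional tensor modules are the $\Om^k_\la$ with $0\le k\le m-1$ and $\la\in\Gamma$. Multiplication by $\om$ identifies $\Om^0_\la$ with $\Om^m_{\la+\theta}$. From the cohomology of $\Om_\la$ we obtain
\begin{equation}\label{dimB}
\dim d\Om^{k-1}_\la=\binom{m-1}{k-1}(N-\one_{\la=0}),
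\end{equation}
where $\one_P$ is $1$ if the condition $P$ holds and $0$ otherwise.

\begin{lemma}\label{lS}
For $1\le k\le m-1$, let $D^k\subset d\Om^{k-1}$ be the $\Lgr$-submodule generated by the constant $k$-forms. Then $D^k=d\Om^{k-1}$ for $k\ge2$, and $\dim D^1\ge N-2$.
\end{lemma}

\begin{proof}
Let $P$ be the span of the forms $\iota_Xdx_I$, where $|I|=k$ and $X=(\partial_if)\partial_j-(\partial_jf)\partial_i$. Then $dP\subset D^k$.

Let $|J|=k-1$. If $i\notin J$, choose $j\notin J\cup\{i\}$ and $I=J\cup\{j\}$ to see that $(\partial_if)\,dx_J\in P$. If $i\in J$, put $J'=J\setminus\{i\}$ and $u_j=(\partial_jf)\,dx_j\wedge dx_{J'}$ for $j\notin J'$. All sums $u_j+u_l$ with $j\ne l$ lie in $P$. There are at least three indices $j$, so $u_i\in P$.

Hence $P$ contains $x^{(a)}dx_J$ for all $a\ne\tau$. So $d\Om^{k-1}/D^k$ is a quotient of $\Om^{k-1}$ of dimension at most $\binom m{k-1}$. For $k\ge2$ it vanishes, by Lemma \ref{lbasic}(ii) applied to $\Lgr$.
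\end{proof}

\begin{theorem}\label{tS}
The modules $M_k(\la)=L\cdot d\Om^{k-1}_\la$, for $1\le k\le m-1$ and $\la\in\Gamma$, are irreducible and pairwise non-isomorphic. Every other composition factor of an exceptional tensor module is trivial. We have
\begin{align*}
\dim M_1(\la)&=N-\one_{\la=-\theta}-\one_{\la=0}\,\one_{\om\text{ exact}},\\
\dim M_k(\la)&=\binom{m-1}{k-1}(N-\one_{\la=0}),\qquad 2\le k\le m-1 .
\end{align*}
\end{theorem}

\begin{proof}
Let $M$ be an irreducible submodule of $d\Om^{k-1}_\la$. Then $\gr M\supset D^k$ by Lemma \ref{lbasic}(i). If $k\ge2$, Lemma \ref{lS} and \eqref{dimB} show that $M$ has codimension at most $\binom{m-1}{k-1}$. By Lemma \ref{lbasic}(ii), $M=d\Om^{k-1}_\la=M_k(\la)$.

If $k=1$, the codimension is at most $2$. So $L$ acts trivially on the quotient, and $M=M_1(\la)=d(L\cdot\Om^0_\la)$. Since $L$ spans $W$ over $\OO$, we have $L\cdot\Om^m_{\la+\theta}=d\Om^{m-1}_{\la+\theta}$. Thus $L\cdot\Om^0_\la$ consists of the functions $f$ for which $f\om$ is exact, and this gives $\dim M_1(\la)$. The claim on composition factors follows, because $L$ acts trivially on cohomology and $\Om^m_\la\simeq\Om^0_{\la-\theta}$.

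Finally, $\gr M$ consists of closed forms, so all composition factors of $\gr M/D^k$ are trivial. By the PBW theorem, the part of $D^k$ of positive order lies in $\gr(L_1M)$. So $M/L_1M$ has only one non-trivial $\g$-composition factor. The fiber of $\Om^k_\la$ at the origin is therefore the only irreducible $K$-quotient of $M$ of dimension greater than $1$. It determines $k$ and $\la$ by Proposition \ref{pcoind}.
\end{proof}

\section{Exceptional modules in type $H$}\label{sH}

In this section and the next, $L$ is of type $H$, and
\[
\ga=-\theta/2\in\Gamma .
\]
For $X\in\tL$ we have $A_X=a_X+\ga(X)\,\mathrm{id}$ with $a_X\in\OO\tp\g$. So the exceptional tensor modules are
\[
\T_k(\mu)=\OO\tp R(\pi_k),\qquad X\mapsto X+\mu(X)+a_X,\qquad 0\le k\le r,\quad\mu\in\Gamma .
\]

\subsection{The twisted de Rham complex}

Consider the differential algebra $\bOm=\bigoplus_{\la\in\Gamma}\Om_\la$. We give $\Om^k_\la$ the \emph{weight} $k-r$ and the \emph{degree} $\la+k\ga\in\Gamma$. Then $d$ has degree $\ga$ and $\om$ has degree $0$. The component $\bOm(\mu)$ of degree $\mu$ is $\OO\tp\ext V$, on which $X$ acts as $X+\mu(X)+a_X$.

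Since $\om$ is closed, we can write
\begin{equation}\label{omdec}
\om=\om_c+\sum_{j=1}^md(f_j\,dx_j),\qquad f_j\in\Om^0_\theta,\quad\om_c\in\ext^2\cH,
\end{equation}
with $\om_c=0$ if $\theta\ne0$. Let $2s$ be the rank of the bivector $\om_c$, and put $t=r-s$. The divided power $\zeta^{(i)}$ of a $2$-form $\zeta$ is the $i$-th elementary symmetric function of the terms in any expression of $\zeta$ as a sum of decomposable forms. By \eqref{omdec}, all $\om^{(i)}$ are closed.

Let $G$ act on $\ext(\eta_i,\eta_{r+i})$, trivially on $\eta_i$ and $\eta_{r+i}$, and as on $E$ on the span of $\eta_i\wedge\eta_{r+i}$ and $1$. Then $\ext V\simeq(E\oplus\kk^2)^{\tp r}$ is a tilting module. By Howe duality in characteristic $p$ \cite{AR}, the image of $Sp(V)$ spans $\End_G(\ext V)$. So $F_{r-k}(\ext V)$ is an irreducible $Sp(V)$-module. It is $R(\pi_k)$, because the dominant weights of $\ext V$ are the $\pi_l$, with weight spaces $E^{\tp(r-l)}$. Extending the action of $G$ linearly over $\OO$, we obtain
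\begin{equation}\label{howe}
F_{r-k}(\bOm(\mu))=\T_k(\mu).
\end{equation}

The upper unipotent matrix with entry $c$ acts on $\bOm$ as multiplication by $\sum c^i\om^{(i)}$, so it commutes with $d$. Thus $d$ is a highest weight vector of weight $1$ in $\End\bOm$, and it generates a copy of $E$. This copy has a basis $d,\delta$, where $\delta=[d,y]$ and $y\in\mathfrak{sl}_2$ is the lowering operator. As $d^2=0$ and $G$ is transitive on $E\setminus\{0\}$, the exterior algebra
\[
\Lambda=\ext E
\]
acts on $\bOm$. The operator $\psi=d\delta=-\delta d$ has degree $2\ga$ and commutes with $G$. The action of $\tL$ commutes with $G$ and $d$, hence with $\Lambda$.

For $f\in\Om^0_\theta$, define $X_f\in\tL$ by $\iota_{X_f}\om=df$. Multiplication by $f$ commutes with $G$, and $[\delta,f]=[df\wedge,y]=\iota_{X_f}$. Therefore $X_f$ acts on $\bOm$ as
\begin{equation}\label{cartan}
d[\delta,f]+[\delta,f]d=\psi\circ f-d\circ f\circ\delta+\delta\circ f\circ d+f\circ\psi .
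\end{equation}
In particular,
\begin{equation}\label{key}
X_f\circ\psi=\psi\circ f\circ\psi .
\end{equation}
All the operators in \eqref{key} commute with $G$. By \eqref{howe}, they descend to the modules $\T_k(\mu)$, where \eqref{key} still holds.

\subsection{The irreducible modules}

Define
\[
M_k(\mu)=\operatorname{Im}\bigl(\psi\colon\T_k(\mu-\ga)\to\T_k(\mu+\ga)\bigr).
\]

\begin{proposition}\label{pH}
The $L$-modules $M_k(\mu)$, for $1\le k\le r$ and $\mu\in\Gamma$, are irreducible, non-trivial and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
The operator $[[\psi,x_1],x_1]=2[d,x_1][\delta,x_1]$ is $\OO$-linear. Its value at the origin is a non-zero element of $\g$, which acts non-trivially on $R(\pi_k)$. So $M_k(\mu)\ne0$.

Let $M$ be a non-zero submodule of $M_k(\mu)$. The space $\OO'=\{f\in\Om^0_\theta\mid X_f\in L\}$ is an $L$-submodule of codimension at most $1$. By Lemma \ref{lbasic}(i), $\OO'M$ is a submodule of $\T_k(\mu-\ga)$ of codimension at most $\dim R(\pi_k)$. By Lemma \ref{lbasic}(ii), it is the whole module. Now \eqref{key} gives
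\[
M\supset L\cdot M=\psi(\OO'M)=M_k(\mu).
\]
So $M_k(\mu)$ is irreducible and non-trivial.

Let $\varphi\colon M_k(\mu)\to M_l(\nu)$ be an isomorphism. We have $\tL=L+(\tL\cap W_1)$, and $\tL\cap W_1$ acts nilpotently on tensor modules. It therefore acts trivially on the line $\Hom_L(M_k(\mu),M_l(\nu))$. So the graph $D$ of $\varphi$ is $\tL$-stable.

By Lemma \ref{lbasic}(i), both summands of $\T_k(\mu+\ga)\oplus\T_l(\nu+\ga)$ are irreducible under the joint action of $\OO$ and $L$. Hence $\OO D$ is either the whole sum or the graph of an isomorphism. In the first case \eqref{key} gives $D\supset\tL\cdot D=M_k(\mu)\oplus M_l(\nu)$, which is false. In the second case the fibers at the origin are isomorphic $K$-modules, so $k=l$ and $\mu=\nu$.
\end{proof}

\subsection{Composition factors}

Let $\cC$ be the category of $\Gamma$-graded rational $G$-modules with an equivariant action of $\Lambda$, where $E$ has degree $\ga$. An object is \emph{tilting} if it is tilting over $G$. It is \emph{induced} if it is isomorphic to $\Lambda\tp T$ for a graded tilting $G$-module $T$. The indecomposable induced objects are
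\[
P_j(\mu)=\Lambda\tp T(j),\qquad\text{with $T(j)$ placed in degree }\mu-\ga .
\]
The functor $\Lambda\tp-$ is left adjoint to the forgetful functor. Up to a shift of degree it is also right adjoint, by means of the projection of $\Lambda$ onto $\kk\psi$. In particular,
\begin{equation}\label{extvan}
\Ext^i_\cC(P,Q)=\Ext^i_\cC(Q,P)=0\qquad\text{for $P$ induced, $Q$ tilting and }i>0 .
\end{equation}
Write $\bOm=\bOm^{\mathrm{ind}}\oplus\bOm^\circ$ in $\cC$, where $\bOm^{\mathrm{ind}}$ is induced and $\bOm^\circ$ has no non-zero induced summand.

\begin{proposition}\label{pcomp}
For $1\le k\le r$, the multiplicity of $P_{r-k}(\mu)$ in $\bOm$ is $\dim M_k(\mu)$, and no other indecomposable induced object occurs. In the Grothendieck group of $L$-modules, for $0\le k\le r$,
\begin{equation}\label{comp}
\begin{split}
[\T_k(\mu)]={}&[M_k(\mu-\ga)]+[M_k(\mu+\ga)]+\sum_{l=1}^r\bigl(E\tp T(r-l):T(r-k)\bigr)[M_l(\mu)]\\
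&+\bigl(\bOm^\circ(\mu):T(r-k)\bigr)[\kk],
\end{split}
\end{equation}
where $M_0(\mu)=0$.
\end{proposition}

\begin{proof}
A map $P_j(\mu)\to\bOm$ is given by a $G$-map $u\colon T(j)\to\bOm(\mu-\ga)$. A map in the other direction is given by a $G$-map $v\colon\bOm(\mu+\ga)\to T(j)$. Their composite is invertible if and only if $v\psi u$ is. Hence $u\mapsto\psi u$ induces an isomorphism of $L$-modules
\[
F_{P_{r-k}(\mu)}(\bOm)\simeq M_k(\mu).
\]
For $j\ge r$, the object $P_j(\mu)$ has a weight greater than $r$, so it does not occur.

By \eqref{cartan}, the action of $X_f$ is the composite of the action map $\Lambda\tp\bOm\to\bOm$ with
\[
\bOm\to\Lambda\tp\bOm,\qquad\alpha\mapsto\psi\tp f\alpha-d\tp f\delta\alpha+\delta\tp f\,d\alpha+1\tp f\psi\alpha .
\]
This map commutes with $G$, $d$ and $\delta$, and has degree $0$. So $X_f$ factors through an induced object. It therefore kills $F_P(\bOm)$ for every indecomposable $P$ that is not induced.

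The irreducible modules over $\End_\cC(\bOm)$ are the non-zero spaces $F_P(\bOm)$. For any linear functor $F$, the module $F_P(\bOm)$ occurs in $F(\bOm)$ exactly $\dim F(P)$ times, as one sees by applying a projection of $\bOm$ onto $P$. Taking $F(Q)=F_{r-k}(Q(\mu))$ gives \eqref{comp}.
\end{proof}

\section{Computation of dimensions}\label{sdim}

By Proposition \ref{pcomp}, it remains to find the character of $\bOm^\circ$.

\subsection{Reduction to cohomology}

By \eqref{extvan}, the bounded complexes of induced objects form a triangulated subcategory of $D^b(\cC)$. Let $\cS$ be the Verdier quotient. The next lemma is an instance of an argument of Buchweitz; cf.\ \cite{IY}.

\begin{lemma}\label{lstable}
Let $Q$ and $Q'$ be tilting objects without non-zero induced summands. If they are isomorphic in $\cS$, they are isomorphic in $\cC$.
\end{lemma}

\begin{proof}
A morphism $Q\to Q'$ in $\cS$ is given by a map $g\colon Q\to Y$ and a triangle $Q'\to Y\to P\to Q'[1]$, where $P$ is a bounded complex of induced objects. We use the stupid truncations of $P$. By \eqref{extvan}, $\Hom(Q,P^{<0})=0$, so $Q\to P$ factors through $P^{\ge0}$. Also $\Hom(P^{\ge0},Q'[1])=0$, so $P^{\ge0}\to P$ lifts to $Y$. After subtracting a map that factors through $P^{\ge0}$, we can therefore lift $g$ to $Q'$. So the morphism comes from $\cC$.

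A map $Q\to Q'$ that vanishes in $\cS$ factors through some such $P$, and hence through $P^{\ge0}$. Since $\Hom(P^{\ge1},Q')=0$, it factors through $P^0$, so it is radical. The same applies to endomorphisms of $Q$ and of $Q'$. Hence lifts to $\cC$ of mutually inverse isomorphisms in $\cS$ have invertible composites.
\end{proof}

Let $Y_s=(E\oplus\kk^2)^{\tp s}$, placed in degree $0$, with $E\subset\Lambda$ acting by zero. We write $\langle\mu\rangle$ for the shift that raises degrees by $\mu$.

\begin{proposition}\label{pred}
In the category $\cS$,
\[
\bOm\simeq\bigoplus_{a=-t}^t\bigl(Y_s\langle t\ga\rangle[-a]\bigr)^{\oplus\binom{2t}{t+a}} .
\]
\end{proposition}

\begin{proof}
Let $B\subset G$ be the stabilizer of the line $\kk d\subset E$. Let $\cD$ be the category of graded rational $B$-modules with an equivariant action of $\Lambda_1=\kk\oplus\kk d$. For $Q\in\cD$, put
\[
J(Q)=\Hom_{\Lambda_1}(\Lambda,Q),\qquad\Theta(Q)=R\ind_B^GJ(Q).
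\]
The derived functor can be computed by tensoring with the resolution $I\to I/\kk$ of $\kk$, where $I$ is the infinite-dimensional injective hull of $\kk$ over $B$, and applying $\ind_B^G$. By the tensor identity, this gives a complex of equivariant $\Lambda$-modules, and its cohomology is finite dimensional. So $\Theta$ is a functor $\cD\to\cS$ taking short exact sequences to triangles. It has two further properties.

First, $\Theta(Q)\simeq Q$ for $Q\in\cC$. Indeed, the natural map $Q\to J(Q)$ is injective, and its cokernel is the $B$-module $Q\tp(E/\kk d)^*$. The line bundle on $G/B=\mathbb{P}^1$ attached to $(E/\kk d)^*$ has degree $-1$, so it has no cohomology. Also $R\ind_B^GQ=Q$.

Second, $\Theta(Q)=0$ if $(Q,d)$ is acyclic. A homogeneous vector of maximal weight in $Q$ has the form $du$ with $u$ homogeneous. The vectors $u$ and $du$ span a subobject, since the unipotent radical of $B$ raises weights by at least $2$. By induction, $Q$ is filtered by objects $\Lambda_1\tp\chi$ with $\dim\chi=1$. For such an object, $J(\Lambda_1\tp\chi)\simeq\Lambda\tp\chi'$ with $\dim\chi'=1$. Its derived induction $\Lambda\tp R\ind_B^G\chi'$ is quasi-isomorphic to a bounded complex of induced objects.

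For $\zeta\in\Om^2_\theta$ with closed divided powers, let $\bOm_\zeta\in\cD$ be $\bOm$ with the unipotent matrices acting by $\sum c^i\zeta^{(i)}$. Let $\beta=f\,dx_j$ with $f\in\Om^0_\theta$. We claim that
\[
\Theta(\bOm_\zeta)\simeq\Theta(\bOm_{\zeta+d\beta}).
\]
The differential ideal $\mathfrak a=dx_j\wedge\bOm$ contains $\beta$ and has square zero. Adjoin a variable $z$ and consider the differential subalgebra
\[
Q=\bOm\oplus z\,\mathfrak a\oplus dz\wedge\mathfrak a\subset\bOm\tp\kk[z,dz].
\]
Here multiplication by $z$ preserves weight and degree, while $dz$ raises them by $1$ and $\ga$. The closed forms $\zeta^{(i)}+\zeta^{(i-1)}\wedge d(z\beta)$ multiply like divided powers, so they make $Q$ an object of $\cD$. Setting $z=0$ and $z=1$ gives surjections of $Q$ onto $\bOm_\zeta$ and $\bOm_{\zeta+d\beta}$. Each kernel is, up to a shift, the cone of the identity of $\mathfrak a$. So both kernels are acyclic, which proves the claim.

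By \eqref{omdec}, we get $\bOm\simeq\Theta(\bOm_\om)\simeq\Theta(\bOm_{\om_c})\simeq\Theta(\ext\cH)$. The last step uses that $\ext\cH\subset\bOm_{\om_c}$ has acyclic cokernel.

Write $\cH=\cH'\oplus\cH''$ with $\dim\cH'=2s$ and $\om_c\in\ext^2\cH'$, and recall that $\ga=0$ if $s>0$. Then $\ext\cH$ is the direct sum over $a$ of $\binom{2t}{t+a}$ copies of $Q_a=Y_s\tp\chi_a$, where $\chi_a$ is the line of weight $a$ and degree $(t+a)\ga$. The exact sequences
\[
0\to Q_{a+1}\to\Lambda_1\tp Q_a\to Q_a\to0
\]
give $\Theta(Q_a)\simeq\Theta(Q_0)[-a]\simeq Y_s\langle t\ga\rangle[-a]$.
\end{proof}

\subsection{The dimension formula}

For $1\le k\le r$, let
\[
\ell_k=\bigl(Y_{r-1}:T(r-k)\bigr).
\]
By Howe duality, this is the dimension of the module $R(\pi_{k-1})$ of $\mathfrak{sp}_{2r-2}$. If $t=0$, put $\ep_k(0)=\ell_k$. If $t>0$, put
\begin{equation}\label{eps}
\begin{split}
\ep_k(\mu)=\sum_{n=0}^{t-1}\sum_{b\ge n}\binom{2t-1}{t+n}&\bigl(C^{b-n}(Y_s\tp\Delta(b)):T(r-k)\bigr)\\
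&\times\bigl(\one_{\mu=(t+b+1)\ga}+\one_{\mu=(t-b-1)\ga}\bigr).
\end{split}
\end{equation}
Proposition \ref{prec} below computes the multiplicities in this sum and shows that the sum is finite.

\begin{theorem}\label{tdim}
For $1\le k\le r$ and $\mu\in\Gamma$,
\[
\dim M_k(\mu)=N\ell_k-\ep_k(\mu).
\]
The last term of \eqref{comp} is obtained from the preceding ones by replacing each $[M_l(\nu)]$, $l\ge1$, with $\ep_l(\nu)[\kk]$.
\end{theorem}

\begin{proof}
We first represent each $Y_s[-a]$ by a tilting object $Z_a$ without induced summands. For this we grade by $\ZZ$, with $E$ in degree $1$, and afterwards regrade by $1\mapsto\ga$. Regrading creates no induced summands. Indeed, as in the proof of Proposition \ref{pcomp}, an object $Q$ has none exactly when $\psi$ vanishes on all $F_j(Q)$.

Put $Z_0=Y_s$. Given $Z_n$, the surjection $\Lambda\tp Z_n\to Z_n$ splits over $G$, so its kernel is tilting. By \eqref{extvan}, the induced part of the kernel splits off from $\Lambda\tp Z_n$. Removing it gives an exact sequence
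\begin{equation}\label{syz}
0\to Z_{n+1}\to\Lambda\tp B_n\to Z_n\to0,
\end{equation}
where $B_n$ is a tilting $G$-module and $Z_{n+1}$ has no induced summand. By induction, $Z_n$ and $B_n$ live in degrees at least $n$. Put $Z_{-n}=Z_n^*$. Then \eqref{syz} and its dual give $Z_a\simeq Y_s[-a]$ in $\cS$ for all $a\in\ZZ$.

The modules $\Lambda\tp B_n$ form a free resolution of $Y_s$ over $\Lambda$. Applying $\kk\tp_\Lambda-$ gives a complex $B_\bullet$ of tilting modules. It is minimal, since an invertible component of $B_{n+1}\to B_n$ would produce an induced summand of $Z_{n+1}$. Its part of degree $b$ is bounded, and the only homology of that part is $\Tor_b^\Lambda(\kk,Y_s)=Y_s\tp\Delta(b)$. By uniqueness of minimal complexes, the part of $B_n$ of degree $b$ is $C^{b-n}(Y_s\tp\Delta(b))$.

We now take characters in $\ZZ[E][\Gamma]$. Put $q=e^\ga$ and $h=q^{-1}+E+q$, so that $\ch P_j(\mu)=h\,T(j)\,e^\mu$. For $a\ge0$, \eqref{syz} and its dual give
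\[
\ch Z_{\pm a}=(-1)^aY_s+h\sum_{n=0}^{a-1}(-1)^{a-1-n}\sum_{b\ge n}q^{\pm(b+1)}\,C^{b-n}(Y_s\tp\Delta(b)).
\]
By Lemma \ref{lstable} and Proposition \ref{pred},
\[
\ch\bOm^\circ=q^t\sum_{a=-t}^t\binom{2t}{t+a}\ch Z_a .
\]
If $t=0$, then $q=1$ and this equals $hY_{r-1}$. If $t>0$, the terms $(-1)^aY_s$ cancel, and
\[
\sum_{a=n+1}^t(-1)^{a-1-n}\binom{2t}{t+a}=\binom{2t-1}{t+n}.
\]
In both cases $\ch\bOm^\circ=h\,\ep$ for an element $\ep$ in which $T(r-k)e^\mu$ has coefficient $\ep_k(\mu)$. On the other hand,
\[
\ch\bOm=NY_r\sum_\mu e^\mu=h\,NY_{r-1}\sum_\mu e^\mu .
\]
Being monic in $E$, the element $h$ is not a zero divisor. So Proposition \ref{pcomp} yields
\[
\sum_{k,\mu}\dim M_k(\mu)\,T(r-k)e^\mu=NY_{r-1}\sum_\mu e^\mu-\ep .
\]
This proves the first claim, and the second follows from $\ch\bOm^\circ=h\,\ep$.
\end{proof}

\subsection{Minimal tilting coresolutions}

For a tilting module $Y$, put
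\[
c_b(Y)=\sum_iv^i\ch C^i(Y\tp\Delta(b))\in\ZZ[E][v].
\]
Extend $c_b$ additively to all $Y\in\ZZ[E]$, and put $c_{-1}=0$. The Frobenius twist acts on $\ZZ[E][v]$, fixing $v$. Recursions similar to (iv) below were found by Parker \cite{Pa} for extension groups of $SL_2$.

\begin{proposition}\label{prec}
The following rules determine all $c_b(Y)$.

{\rm(i)} If $0\le b\le p-2$, then $c_b(1)=T(b)$.

{\rm(ii)} If $p\nmid b+1$, then $c_b(EY)=c_{b+1}(Y)+c_{b-1}(Y)$.

{\rm(iii)} If $b=p-1+pb'$, write $Y\,T(p-1)=\sum_{a=p-1}^{2p-2}T(a)X_a^{[1]}$ using \eqref{donkin}. Then $c_b(Y)=\sum_aT(a)\,c_{b'}(X_a)^{[1]}$.

{\rm(iv)} If $b=pb'+i$ with $b'\ge1$ and $0\le i\le p-2$, then
\[
c_b(1)=T(p+i)\,c_{b'-1}(1)^{[1]}+v\,c_{b-2i-2}(1).
\]
Moreover, $c_b(Y)$ has degree at most $b/p$ in $v$.
\end{proposition}

\begin{proof}
Rule (i) is clear. In (ii), the Casimir operator splits $E\tp\Delta(b)$ into $\Delta(b+1)\oplus\Delta(b-1)$. Rule (iii) follows from \eqref{donkin}: the functor $T(a)\tp(-)^{[1]}$ sends distinct indecomposable tilting modules to distinct indecomposable tilting modules, so it preserves minimality.

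We prove (iv) by induction on $b$. Put $j=p-2-i$, so that $j\ne i$ and $b-2i-2=p(b'-1)+j$. In
\[
\Delta(i+1)\tp\Delta(pb'-1)\simeq\Delta(i+1)\tp T(p-1)\tp\Delta(b'-1)^{[1]},
\]
take the generalized eigenspace of the Casimir operator for its eigenvalue on $\Delta(i)$. This gives the well-known exact sequence
\begin{equation}\label{wall}
0\to\Delta(b)\to T(p+i)\tp\Delta(b'-1)^{[1]}\to\Delta(b-2i-2)\to0 .
\end{equation}
Let $C=C^\bullet(\Delta(b'-1))$ and $C'=C^\bullet(\Delta(b-2i-2))$. Lift the surjection to a chain map $\varphi\colon T(p+i)\tp C^{[1]}\to C'$. Its shifted cone is a tilting coresolution of $\Delta(b)$, so it suffices to show that $\varphi$ is radical. This is clear for $b'=1$. Let $b'\ge2$.

Consider the left exact functor $\Phi=\Hom_{G_1}(\Delta(j),-)^{[-1]}$. It sends $T(p+i)\tp X^{[1]}$ to $X$, sends $T(j)$ to $\kk$, and kills all other indecomposable tilting modules. By \eqref{wall}, the module $\Delta(b-2i-2)$ embeds in $T(p+j)\tp\Delta(b'-2)^{[1]}$, which $\Phi$ kills. So $\Phi C'$ has cohomology in positive degrees only. Hence $\Phi\varphi\colon C\to\Phi C'$ vanishes in the derived category, and is null-homotopic.

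Among radical maps between indecomposable tilting modules, only a map $T(j)\to T(p+i)$ can become invertible under $\Phi$. By induction, $T(j)$ can occur in $C'$ only in degree $b'-1$, and $C$ vanishes above that degree. So all the differentials entering the homotopy formula for $\Phi\varphi$ are radical. Thus $\Phi\varphi$ is radical. Since $\Phi$ kills no summand of the source of $\varphi$, the map $\varphi$ is radical too.

The rules determine $c_b(Y)$ by induction on $b+\deg Y$ and then on $\deg Y$. They give the bound on the degree for $Y=1$. The general bound follows because $Y\tp C^\bullet(\Delta(b))$ is a tilting coresolution of $Y\tp\Delta(b)$.
\end{proof}

\begin{corollary}\label{clarge}
Let $p>r$. Then $\ell_k=\binom{2r-2}{k-1}-\binom{2r-2}{k-3}$. If $\theta\ne0$, then
\[
\ep_k(\mu)=\binom{2r-1}{k-1}\bigl(\one_{\mu=(k-1)\ga}+\one_{\mu=(2r-k+1)\ga}\bigr).
\]
If $\theta=0$ and $t>0$, then
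\[
\ep_k(0)=2\sum_{i=0}^{t-1}\binom{2t-1}{i}\left(\binom{2s}{k-1-i}-\binom{2s}{k-1-2t+i}\right).
\]
The sum over $l$ in \eqref{comp} is $[M_{k-1}(\mu)]+[M_{k+1}(\mu)]$, where $M_l=0$ unless $1\le l\le r$.
\end{corollary}

\begin{proof}
A non-zero term of \eqref{eps} with $b>n$ has $b\ge p(b-n)$. This forces $n\ge p-1\ge t$, which is outside the range of summation. So $b=n$. All the modules involved then have weights less than $p$, and the Clebsch--Gordan rule applies. In particular,
\[
\bigl(Y_s\tp\Delta(n):T(j)\bigr)=\binom{2s}{s+j-n}-\binom{2s}{s+j+n+2}.
\]
Substitute $j=r-k$ and $n=t-1-i$.
\end{proof}

\section{Classification of restricted irreducible modules}

\begin{theorem}\label{tclass}
Let $L$ be a simple Lie algebra of Cartan type $S$ or $H$, graded or not, over an algebraically closed field of characteristic $p>3$. The following is a complete list, without repetitions, of its restricted irreducible modules:
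\begin{itemize}
\item the trivial module;
\item the tensor modules $\T(U)$, of dimension $N\dim U$, where $U$ is a restricted irreducible $\hg$-module that is not exceptional;
\item in type $S$, the modules $M_k(\la)$ with $1\le k\le m-1$ and $\la\in\Gamma$, whose dimensions are given in Theorem {\rm\ref{tS}};
\item in type $H$, the modules $M_k(\mu)$ with $1\le k\le r$ and $\mu\in\Gamma$, whose dimensions are given in Theorem {\rm\ref{tdim}}.
\end{itemize}
Their number is $p^{\,l}$ if $\theta=0$ and $p^{\,l+1}-p+1$ if $\theta\ne0$, where $l$ is the rank of $\g$.
\end{theorem}

\begin{proof}
By Proposition \ref{pcoind}, a restricted irreducible module embeds in $\T(U)$ for some irreducible $U$. If $U$ is not exceptional, it equals $\T(U)$ by Theorem \ref{tirr}. The same theorem shows that it then embeds in no $\T(U')$ with $U'$ irreducible and $U'\not\simeq U$. The exceptional cases are covered by Theorem \ref{tS} and Propositions \ref{pH} and \ref{pcomp}. The non-trivial modules in the list correspond bijectively to the $U$ with $\dim U>1$, of which there are $(p^{\,l}-1)|\Gamma|$.
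\end{proof}

\begin{example}
Let $r=1$ and $N=p^2$. If $\theta=0$ and $s=1$, there are $p$ restricted irreducible modules, and $\dim M_1(0)=p^2-1$. If $\theta\ne0$, there are $p^2-p+1$ of them; two of the $M_1(\mu)$ have dimension $p^2-1$ and the others have dimension $p^2$. These are the results of \cite{FSW} and \cite{Gu}, respectively.
\end{example}

\begin{example}
Let $r=2$. If $\theta=0$, then $\dim M_2(0)$ is $2N-6$, $2N-4$ or $2N-2$ for $s=0$, $1$ or $2$, respectively. If $\theta\ne0$, then $\dim M_2(\mu)$ is $2N-3$ for $\mu=\ga$ and $\mu=3\ga$, and $2N$ otherwise.
\end{example}

\begin{example}
The hypothesis of Corollary \ref{clarge} is sharp, even for graded algebras. Let $r=p$, $\theta=0$ and $s=0$. The term $C^1(\Delta(p))=T(p-2)$ contributes to \eqref{eps}, and
\[
\dim M_2(0)=(2p-2)N-4p .
\]
This is $2$ less than the value that the formulas of the corollary would give.
\end{example}

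\end{document}
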